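\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hspace*{\fill}$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\pagestyle{myheadings}
\markright{HECKE OPERATORS ON HIGHER ORDER FORMS}

\title{Hecke operators on higher order forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

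MSC: {\bf 11F25}, 11F12, 11F66

{\bf Abstract:}
A short proof is given of the theorem of Deitmar and Diamantis on the norms
and adjoints of Hecke operators on higher order forms.
It rests on a single averaging projection.
For modular forms, the required inner product is defined by one convergent
integral, which also closes a gap in the original construction.
The analytic continuation of the convolution of two $L$-functions is obtained
from one Mellin transform.

{\small\tableofcontents}

\section*{Introduction}

Modular forms of higher order occur in the theory of Eisenstein series twisted
by modular symbols \cite{CDO} and in percolation theory \cite{KZ}.
In \cite{DD}, Deitmar and Diamantis define Hecke operators on direct limits of
spaces of such forms.
Their main result, Theorem 1.3.1, bounds these operators and determines their
adjoints for every unitary Hecke module.
Their Theorem 2.1.1 says that modular forms provide such a module.
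In \cite{De}, the limits are studied as smooth representations of a completed
group.

This note has three aims,
\begin{itemize}
\item to derive the main theorem of \cite{DD}, including the existence of the
operators, from one identity,
\item to give a closed formula for an invariant inner product on modular forms
of higher order, and
\item to shorten the proof of the remaining theorem of \cite{DD}, on
convolutions of $L$-functions.
\end{itemize}

The first aim is reached in Section 1, which does not depend on the later
sections.
In \cite{DD}, the operators are constructed between spaces of different levels
and are shown to commute with restriction.
The adjoint is then found by splitting a double coset into double cosets of a
smaller group.
We replace all of these steps by the identity
$$
T_{\Ga g\Ga}=|\Ga g\Ga/\Ga|\;PgP,
$$
where $P$ is the average over $\Ga$.
No completion of the group is needed.
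For ordinary invariants this identity is well known, see for instance
\cite{Ra}.
The group action on the limit is noted in \cite{DD}, and its smoothness in
\cite{De}.
Our point is that the whole theorem follows once these observations are put
first.

For the second aim we use, as in \cite{DD}, order lowering and the
Eichler--Shimura isomorphism to turn a higher order form into a tensor of
classical forms.
If all factors are cuspidal, one can take the tensor product of Petersson
products, as in \cite{De}.
The difficulty lies in the Eisenstein series.
The induction in \cite{DD} starts from an invariant inner product on all
classical modular forms, and we show that in weight $k\ge4$ there is none.
Instead, we integrate the whole tensor over a neighbourhood of the diagonal in
a product of upper half planes.
In positive order this converges, so Theorem 2.1.1 of \cite{DD} holds, with a
different inner product.
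We have not seen this construction elsewhere.

As to the third aim, multiple Dirichlet series of the type in question are
continued in \cite{MT} by Mellin--Barnes integrals.
Choie and Ihara \cite{CI} use a single Mellin transform when the second
variable is a positive integer.
We observe that their method works for complex values, too.

\section{Higher invariants and Hecke operators}

\subsection{Higher invariants}

Let $(G,\Ga)$ be a \emph{Hecke pair}, so $\Ga$ is a subgroup of $G$ and
$$
d(g)=|\Ga g\Ga/\Ga|=[\Ga:\Ga\cap g\Ga g^{-1}]
$$
is finite for all $g\in G$.
A \emph{congruence subgroup} is a subgroup of $\Ga$ containing a finite
intersection of $G$-conjugates of $\Ga$.
This agrees with the notion in \cite{DD}, see \cite[Section 1.2]{De}.
Congruence subgroups have finite index in $\Ga$, and their family is stable
under finite intersections and under $\Sigma\mapsto\Ga\cap g\Sigma g^{-1}$.
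In particular, each of them contains one which is normal in $\Ga$.
We use no other property, so Section 1 also holds for the family of all
subgroups of finite index.

Let $V$ be a $\C[G]$-module.
For a subgroup $\Sigma\subset G$ and $q\ge0$ put
$$
H_q^0(\Sigma,V)=\{v\in V:(\sigma_0-1)\cdots(\sigma_q-1)v=0
\text{ for all }\sigma_0,\dots,\sigma_q\in\Sigma\}.
$$
Set $H^0_{-1}(\Sigma,V)=0$ and
$\bar H_q(\Sigma,V)=H_q^0(\Sigma,V)/H_{q-1}^0(\Sigma,V)$.
With $\Sigma$ running through the congruence subgroups, the space of interest is
$$
L_q(\Ga,V)=\varinjlim_\Sigma\bar H_q(\Sigma,V)=U_q/U_{q-1},
\qquad\text{where}\quad U_q=\bigcup_\Sigma H_q^0(\Sigma,V).
$$
It is a $G$-module, because $g$ maps $H_q^0(\Sigma,V)$ into
$H_q^0(\Ga\cap g\Sigma g^{-1},V)$.
A class coming from $\bar H_q(\Sigma,V)$ is fixed by every $\sigma\in\Sigma$,
because $\sigma-1$ maps $H_q^0(\Sigma,V)$ into $H_{q-1}^0(\Sigma,V)$.

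\subsection{Hecke operators}

Let $v\in L_q(\Ga,V)$ come from $\bar H_q(\Sigma,V)$, with $\Sigma$ normal in
$\Ga$. Put
$$
T_{\Ga g\Ga}v=\frac1{[\Ga:\Sigma]}\sum_{h\in\Ga g\Ga/\Sigma}hv,
\qquad
Pv=\frac1{[\Ga:\Sigma]}\sum_{\ga\in\Ga/\Sigma}\ga v.
$$
The first formula is the one by which \cite{DD} defines the Hecke operator.
The vector $Pv$ is the mean of the finite orbit $\Ga v$, so it does not depend
on $\Sigma$.
Thus $P$ is a linear projection onto the $\Ga$-invariants, and $P\ga=P$ for
$\ga\in\Ga$.

\begin{lemma}\label{PgP}
One has $T_{\Ga g\Ga}v=d(g)PgPv$.
In particular, $T_{\Ga g\Ga}$ is a well defined linear operator on
$L_q(\Ga,V)$.
\end{lemma}

\prf
Write $\Ga g\Ga$ as a disjoint union of cosets $\ga_jg\Ga$, with
$\ga_1,\dots,\ga_{d(g)}\in\Ga$.
The products $\ga_jg\ga$ with $\ga\in\Ga/\Sigma$ represent $\Ga g\Ga/\Sigma$,
so
$$
T_{\Ga g\Ga}v=\sum_j\ga_jgPv.
$$
Now apply $P$.
The left hand side is unchanged, as $\Ga$ permutes $\Ga g\Ga/\Sigma$.
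Each term on the right becomes $PgPv$.
\eop

\subsection{Norm and adjoint}

As in \cite{DD}, the module $V$ is a \emph{unitary Hecke module} if the
following holds for all $q\ge1$.
The spaces $\bar H_q(\Sigma,V)$, for congruence subgroups $\Sigma$ and their
$G$-conjugates, are Hilbert spaces, restriction to a smaller group is
isometric, and each $g\in G$ maps $\bar H_q(\Sigma,V)$ unitarily to
$\bar H_q(g\Sigma g^{-1},V)$.
In this case $L_q(\Ga,V)$ inherits a $G$-invariant inner product.

\begin{theorem}[{\cite[Theorem 1.3.1]{DD}}]\label{main}
Let $V$ be a unitary Hecke module and $q\ge1$.
More generally, let $q\ge 0$ and assume that $L_q(\Ga,V)$ carries a
$G$-invariant inner product.
Let $g\in G$.
\begin{enumerate}[\rm (a)]
\item $T_{\Ga g\Ga}$ is bounded on $L_q(\Ga,V)$, with
$\|T_{\Ga g\Ga}\|\le|\Ga g\Ga/\Ga|$.
\item For every subgroup $\Sigma$ of finite index in $\Ga$,
$$
T_{\Ga g\Ga}^*=
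\frac{|\Sigma g\Sigma/\Sigma|}{|\Sigma g^{-1}\Sigma/\Sigma|}\,
T_{\Ga g^{-1}\Ga}.
$$
\item $T_{\Ga g\Ga}$ is self-adjoint whenever $\Ga g\Ga=\Ga g^{-1}\Ga$.
\item If $\Ga$ is a lattice in a locally compact group $G^*\supset G$, then
$T_{\Ga g\Ga}^*=T_{\Ga g^{-1}\Ga}$.
\end{enumerate}
\end{theorem}

\prf
Given $v$ and $w$, use one normal subgroup to compute both $Pv$ and $Pw$.
Averaging $\|\ga v\|=\|v\|$ and
$\langle\ga v,w\rangle=\langle v,\ga^{-1}w\rangle$ over $\ga$ gives
$\|P\|\le1$ and $P^*=P$.
As $g$ is unitary, Lemma \ref{PgP} yields
$$
\|T_{\Ga g\Ga}\|\le d(g),\qquad
T_{\Ga g\Ga}^*=d(g)Pg^{-1}P=\frac{d(g)}{d(g^{-1})}\,T_{\Ga g^{-1}\Ga}.
$$
This proves (a) and (c).
With $\Delta=\Sigma\cap g\Sigma g^{-1}$, part (b) follows from
$$
\frac{|\Sigma g\Sigma/\Sigma|}{|\Sigma g^{-1}\Sigma/\Sigma|}
=\frac{[\Sigma:\Delta]}{[g\Sigma g^{-1}:\Delta]}
=\frac{[\Ga:\Delta]}{[g\Ga g^{-1}:\Delta]}
=\frac{d(g)}{d(g^{-1})},
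$$
where we first multiply numerator and denominator by $[\Ga:\Sigma]$ and then
cancel $[\Ga\cap g\Ga g^{-1}:\Delta]$.
In case (d), the third fraction equals
$\vol(G^*/g\Ga g^{-1})/\vol(G^*/\Ga)$.
This is $1$, since a locally compact group with a lattice is unimodular
\cite[Chapter I]{Rag}, so that conjugation preserves its Haar measure.
\eop

\section{Automorphic forms}

\subsection{Periods}

Now let $G=\SL_2(\Q)$ and $\Ga=\SL_2(\Z)$.
In this section $\Sigma$ denotes a congruence subgroup or a $G$-conjugate of
one.
We write $z=x+iy$ for points of the upper half plane $\HH$, and
$d\mu=y^{-2}dx\,dy$.
Fix an even weight $k$, and let $G$ act on functions by $gf=f|_kg^{-1}$.

Let $\CB_k$ consist of the holomorphic functions $f$ on $\HH$ for which every
$gf$, $g\in G$, is bounded on each half strip $\{|x|\le R,\ y\ge1\}$.
Let $V$ be any $G$-submodule of $\CB_k$.
This covers the spaces of \cite{DD}, see Section \ref{compare}.
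The invariants $V^\Sigma$ lie in the space $M_k(\Sigma)$ of classical modular
forms.

Let $\Omega(\Sigma)$ be the space of differentials $a\,dz+\bar b\,d\bar z$,
where $a\in M_2(\Sigma)$ and $b$ is a cusp form of weight two for $\Sigma$.
They are closed and $\Sigma$-invariant, so the period
$\omega(\sigma)=\int_z^{\sigma z}\omega$ does not depend on $z$.
The classical Eichler--Shimura theorem in weight two (see \cite{Wi}) states
that taking periods is an isomorphism
$$
\Omega(\Sigma)\ \cong\ \Hom(\Sigma,\C).
$$
For the action $g\omega=(g^{-1})^*\omega$ one has
$(g\omega)(g\sigma g^{-1})=\omega(\sigma)$.

Let $F\in H_q^0(\Sigma,V)$.
Then $(\sigma_1-1)\cdots(\sigma_q-1)F$ lies in $M_k(\Sigma)$.
It is additive in each $\sigma_j\in\Sigma$, because
$\sigma\sigma'-1=(\sigma-1)+(\sigma'-1)+(\sigma-1)(\sigma'-1)$.
Since $\Sigma$ is finitely generated, there is a unique tensor
$$
\Phi_F=\sum_\nu f_\nu\otimes\omega_{\nu1}\otimes\dots\otimes\omega_{\nu q}
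\ \in\ M_k(\Sigma)\otimes\Omega(\Sigma)^{\otimes q}
$$
such that
\begin{equation}\label{periods}
(\sigma_1-1)\cdots(\sigma_q-1)F
=\sum_\nu\omega_{\nu1}(\sigma_1)\cdots\omega_{\nu q}(\sigma_q)\,f_\nu
\end{equation}
for all $\sigma_1,\dots,\sigma_q\in\Sigma$.
The map $F\mapsto\Phi_F$ is linear with kernel $H^0_{q-1}(\Sigma,V)$, so
$\bar H_q(\Sigma,V)$ has finite dimension.
By uniqueness, $\Phi_F$ does not change when $\Sigma$ is made smaller, and
$\Phi_{gF}=g\Phi_F$.

\subsection{The inner product}

We view $\Phi_F$ as a function on $\HH^{q+1}$ by evaluating $f_\nu$ at $z_0$
and $\omega_{\nu j}$ at $z_j$.
With respect to the bases $dz_j,d\bar z_j$ it has $2^q$ components, all real
analytic.
Let $|\Phi_F|^2$ be $y_0^ky_1^2\cdots y_q^2$ times the sum of their squared
absolute values.
The powers of the $y_j$ cancel the automorphy factors, so
$$
|g\Phi_F|^2(gz_0,\dots,gz_q)=|\Phi_F|^2(z_0,\dots,z_q).
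$$
Let $B(z)$ be the open hyperbolic unit disc with centre $z$, and put
$$
\rho_F(z)=\int_{B(z)^q}|\Phi_F|^2(z,z_1,\dots,z_q)\,d\mu(z_1)\cdots d\mu(z_q).
$$

\begin{theorem}[{cf.\ \cite[Theorem 2.1.1]{DD}}]\label{unitary}
For $q\ge1$, the formula
$$
\|F\|^2=\frac1{\mu(\Sigma\bs\HH)}\int_{\Sigma\bs\HH}\rho_F\,d\mu
$$
defines a Hilbert space structure on $\bar H_q(\Sigma,V)$.
With these structures, $V$ is a unitary Hecke module.
\end{theorem}

\prf
The function $\rho_F$ is continuous and $\Sigma$-invariant, and
$\rho_{gF}(gz)=\rho_F(z)$.
So its mean value $\|F\|^2$ is preserved by restriction and by $G$.
If $\|F\|=0$, then $\Phi_F$ vanishes on a non-empty open set, hence everywhere.
Its periods (\ref{periods}) are then zero, that is,
$F\in H^0_{q-1}(\Sigma,V)$.
As $\|F\|$ is an $L^2$-norm of $\Phi_F$, it only remains to show that it is
finite.

Choose $N>0$ such that $\Sigma$ contains the translation $\tau:z\mapsto z+N$.
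We claim that the constant term $u(\infty)$ of the modular form
$u=(\tau-1)^qF$ is zero.
Since $q\ge1$, we can set $h=(\tau-1)^{q-1}F\in\CB_k$.
Then $u(z)=h(z-N)-h(z)$ is the derivative of $J(z)=\int_z^{z-N}h(w)\,dw$.
The function $J(iy)$ is bounded for $y\ge1$, and its derivative tends to
$iu(\infty)$ as $y\to\infty$.
This proves the claim.

By their Fourier expansions, $f\in M_k(\Sigma)$ and $\omega\in\Omega(\Sigma)$
differ from $f(\infty)$ and $N^{-1}\omega(\tau)\,dz$ by $O(e^{-2\pi y/N})$ as
$y\to\infty$.
For $z_j\in B(z_0)$ one has $y_0/e<y_j<ey_0$.
At such points, (\ref{periods}) therefore gives
$$
\Phi_F=N^{-q}u(\infty)\,dz_1\otimes\dots\otimes dz_q+O(e^{-\varepsilon y_0})
=O(e^{-\varepsilon y_0})
$$
in each component, for some $\varepsilon>0$.
Hence $\rho_F(z)=O(y^{k+2q}e^{-2\varepsilon y})$, and $\rho_F$ is bounded on
the standard fundamental domain $\CF$ of $\Ga$.
The same applies to $\rho_{\ga^{-1}F}(z)=\rho_F(\ga z)$ for $\ga\in\Ga$.
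Finitely many sets $\ga\CF$ cover $\Sigma\bs\HH$, so $\rho_F$ is bounded.
\eop

The inner product is canonical in the sense that one formula serves for all
$\Sigma$, with no choice of bases or cusps.
Any other fixed radius of the discs would also do.

By the elementary divisor theorem, every $\Ga g\Ga$ contains a diagonal matrix,
and such a matrix is $\Ga$-conjugate to its inverse.
So Theorems \ref{main} and \ref{unitary} show that \emph{all operators
$T_{\Ga g\Ga}$ are bounded and self-adjoint on $L_q(\Ga,V)$ for $q\ge1$.}

\subsection{Growth conditions and order zero}\label{compare}

The space $\CM_k$ of \cite{DD} consists of the holomorphic functions $f$ such
that $f|_k\ga$ is bounded on $\{y\ge1\}$ for each $\ga\in\Ga$.
Asking this for each element of $G$ defines a subspace $W\subset\CM_k$, which
is a $G$-submodule of $\CB_k$.
The two spaces have the same higher invariants, so Theorem \ref{unitary}
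applies to $\CM_k$.

Indeed, let $F\in\CM_k$ be a higher invariant and let $\ga\in\Ga$.
For suitable $N$, the function $n\mapsto(F|_k\ga)(z+nN)$ on $\Z$ is killed by a
power of the difference operator, so it is a polynomial.
For $y\ge1$ it is bounded, hence constant.
Thus $F|_k\ga$ is periodic on $\HH$, and so it is bounded on every half plane
$\{y\ge\delta\}$ with $\delta>0$.
Each element of $G$ has the form $\ga b$ with $\ga\in\Ga$ and $b$ upper
triangular, so $F\in W$.

The higher order cusp forms of \cite[Section 2.2]{DD} are covered by taking for
$V$ the space of those $f\in\CB_k$ for which every $gf$ decays exponentially on
half strips.

\medskip
\noindent{\bf Remark.}
For $q=0$ and cusp forms, our formula gives the Petersson norm.
However, the restriction to $q\ge1$ in the definition of a unitary Hecke module
is essential:
\emph{for $k\ge4$ there is no $G$-invariant inner product on
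$L_0(\Ga,W)=\bigcup_\Sigma M_k(\Sigma)$.}

To see this, let $g=\diag(1/2,2)$, so that $d(g)=[\Ga:\Ga_0(4)]=6$.
Each coset in $\Ga g\Ga/\Ga$ has an upper triangular representative.
If its diagonal is $(\alpha,\alpha^{-1})$, it multiplies constant terms by
$\alpha^{-k}>0$.
For $g$ itself the factor is $2^k$.
So $T_{\Ga g\Ga}$ acts on the one-dimensional quotient of $M_k(\Ga)$ by the
cusp forms through a number $\lambda\ge2^k>6$.
Then $\lambda$ is an eigenvalue on $M_k(\Ga)$, and an invariant inner product
would contradict Theorem \ref{main}(a).
This is why the initial step of the induction in \cite[Theorem 2.1.1]{DD} has
to be avoided.

\section{$L$-functions}

\subsection{Convolution}

Finally, let $\Ga$ be a lattice in $\SL_2(\R)$ having $0$ and $\infty$ as
cusps, the latter of width one.
Let $f=\sum_{n\ge1}a_ne^{2\pi inz}$ and $g=\sum_{m\ge1}b_me^{2\pi imz}$ be cusp
forms of even weights for $\Ga$.
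By Hecke's estimate, $a_n$ and $b_m$ grow at most polynomially.
So the series
$$
(L_f\#L_g)(s,t)=\sum_{m,n\ge1}\frac{a_nb_m}{(n+m)^s\,m^t}
$$
converges absolutely when $s$ and $t$ have large real parts.

\begin{theorem}[{\cite[Theorem 3.2.1]{DD}}]
The series $L_f\#L_g$ has a holomorphic continuation to all of $\C^2$.
\end{theorem}

\prf
For $y>0$, the function $g_t(y)=\sum_mb_mm^{-t}e^{-2\pi my}$ is entire in $t$.
For $t$ in a compact set and $A$ large, the bound $e^{-2\pi my}=O((my)^{-A})$
gives $g_t(y)=O(y^{-A})$ on $(0,\infty)$.
Since $0$ and $\infty$ are cusps, $f(iy)$ decays faster than any power of $y$
at both ends.
Hence
$$
\frac{(2\pi)^s}{\Gamma(s)}\int_0^\infty f(iy)\,g_t(y)\,y^{s-1}\,dy
$$
converges locally uniformly and is holomorphic on $\C^2$.
For large real parts, termwise integration shows that it equals
$(L_f\#L_g)(s,t)$.
\eop

\end{document}
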